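# Cyclic Solutions Are Optimal for the Min-Max Latency Multi-Robot Patrolling Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $k$ robots of equal maximum speed that must keep revisiting $n$ sites in a metric space. The goal is to minimize the *latency*, the longest time for which some site stays unvisited. A *cyclic solution* splits the sites and the robots into groups, and spaces the robots of each group evenly along a shortest tour of its sites. Afshani et al. (SoCG 2022) showed that the best cyclic solution is within a factor $2(1-1/k)$ of the optimum, and they conjectured that it is optimal.

We prove this conjecture for every $k$ and every metric space. The proof takes one piece from the trajectory of each robot and joins the pieces into closed tours, using Brouwer's fixed-point theorem to decide where to cut. It also applies to directed graphs and to infinite sets of sites.

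It follows that the patrolling problem is decidable in Euclidean space and NP-complete for rational distances. Moreover, a $\gamma$-approximation algorithm for the travelling salesman problem yields a $(1+\varepsilon)\gamma$-approximation of the unrestricted optimum, at the cost of a factor $2^{O(k/\varepsilon)}$ in the running time. For $k=O(\log n)$ this gives a PTAS in Euclidean space of fixed dimension and a ratio below $3/2$ in general metrics.

## 1 Introduction

A team of $k$ robots, each of maximum speed 1, has to monitor a set $P$ of $n$ sites in a metric space. A *patrol schedule* prescribes the motion of each robot for all time. Its *latency* is the supremum of the lengths of the time intervals in which some site receives no visit. We study schedules of minimum latency.

The simplest schedules are the *cyclic solutions*. Here $P$ is split into groups $P_1,\dots,P_\ell$, and $k_h$ robots follow each other at equal distances around a shortest tour of $P_h$. A general schedule has much more freedom: robots may wait, turn around, or move from one group to another, and they need never repeat themselves. The question is whether this freedom ever helps.

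**Related Work.** For one robot it does not, and the problem is the travelling salesman problem (TSP); see Chevaleyre [6]. For several robots, optimal schedules are known on special domains, including paths and trees [15], the line [2], and curves on which only certain segments have to be visited [8].

The closest earlier work is by Afshani et al. [1]. They proved that in every metric space some cyclic solution has latency at most $2(1-1/k)$ times the optimum, which settles the case $k=2$. They conjectured that the factor is 1 for all $k$, and asked whether the Euclidean problem is decidable. For fixed $k$ they stated approximation ratios of $2(1-1/k)+\varepsilon$ in Euclidean space and $3(1-1/k)+\varepsilon$ in general metrics. To our knowledge the factor $2(1-1/k)$ has not been improved. Mallya et al. [13] and Wang et al. [17] have since shown that *periodic* schedules come arbitrarily close to the optimum, even for weighted sites. Periodic schedules form a much larger class than cyclic solutions, so these results leave the conjecture open.

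**Related Problems.** If sites have weights, then repeating a TSP tour need not be optimal even for one robot. An $O(k^2\log(w_{\max}/w_{\min}))$-approximation for that problem is given in [2], and the dependence on $k$ was made linear in [5]. If the robots have different speeds, then the natural partition strategy can be suboptimal already on a segment [12].

Our proof draws on a problem from economics. Gale [9] showed that a market in which each trader owns one house and some money has an equilibrium, by proving a permutation version of the Knaster–Kuratowski–Mazurkiewicz lemma. Similar arguments give envy-free divisions of rent [16].

**Our results.** In Section 3 we prove the conjecture of Afshani et al. The optimal latency over all schedules is exactly

$$
\min\ \max_{1\le h\le \ell}\ \frac{\mathrm{tsp}(P_h)}{k_h},
$$

where $\mathrm{tsp}(P_h)$ is the length of a shortest tour of $P_h$, and the minimum is over all partitions of the sites and all distributions of the robots.

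We in fact prove more. If the robots maintain latency $L$ for a time $(k+1)L$, then a cyclic solution of latency at most $L$ can be assembled from one piece of each trajectory. No shortcuts are added and no piece is reversed. The result therefore extends to directed graphs, and by compactness it extends to infinite sets of sites. The duration $(k+1)L$ in this statement is best possible.

The plan of keeping one time interval per robot, and of joining the pieces with the help of consecutive visits to a site, comes from [1]. The new ingredient is to cut each trajectory at its own time, and to let these times play the role of prices in a market like Gale's. At equilibrium the pieces fit together without loss.

In Section 4 we derive the algorithmic consequences. The problem can be solved exactly, which answers the decidability question. For $k=O(\log n)$, it can be approximated in polynomial time as well as TSP, up to a factor $1+\varepsilon$.

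## 2 Notation, Problem Statement, and Challenges

### 2.1 Notation and Problem Statement

The robots $r_1,\dots,r_k$ move in a metric space $(X,d)$ that contains the nonempty set $P$ of sites. Unless stated otherwise, $P$ is finite, and any two sites are joined in $X$ by a path whose length equals their distance. For example, $X$ can be $\mathbb R^D$. It can also be the space used in [1], namely the complete graph on $P$ with each edge realized as an interval of the appropriate length. We write $[k]=\{1,\dots,k\}$.

A *schedule* consists of trajectories $f_1,\dots,f_k\colon[0,\infty)\to X$ with $d(f_j(t),f_j(t'))\le|t-t'|$ for all $j,t,t'$. A *visit* to a site $s$ is a pair $(j,t)$ with $f_j(t)=s$. The *latency* of the schedule is the supremum of $t_2-t_1$ over all $0\le t_1<t_2$ such that some site has no visit in $(t_1,t_2)$; it is 0 if there is no such pair. Let $L^*$ be the infimum of the latencies of all schedules.

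A *cyclic solution* consists of a partition $P_1,\dots,P_\ell$ of $P$, positive integers $k_1,\dots,k_\ell$ with sum at most $k$, and a tour $C_h$ of each $P_h$. A single site has a tour of length 0. The *value* of the solution is $\max_h\|C_h\|/k_h$, where $\|C_h\|$ is the length of $C_h$. If $k_h$ evenly spaced robots run around each $C_h$ at unit speed, the latency is at most this value. Hence the minimum value $L_{\mathrm{cyc}}$ of a cyclic solution satisfies $L^*\le L_{\mathrm{cyc}}$.

We will use only a bounded part of a schedule. Trajectories are *$L$-feasible on $[0,H]$* if every site is visited in every closed subinterval of $[0,H]$ of length $L$.

**Observation 1.** *If $L>0$ and a schedule has latency at most $L$, then it is $L$-feasible on $[0,H]$ for every $H$.*

*Proof.* The times at which a given site is visited form a closed set. If this set misses $[t,t+L]$, then it also misses $(t,t+L+\delta)$ for some $\delta>0$, so the latency exceeds $L$. ∎

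### 2.2 Challenges

Our goal is the following statement.

**Conjecture 2** (Afshani et al. [1]). *For every instance, $L^*=L_{\mathrm{cyc}}$.*

The proof of the bound $2(1-1/k)$ in [1] inspects the schedule only during a time interval of length $3L$. Such an interval contains too little information, because a stock of idle robots can sustain a low latency for a while.

**Proposition 3.** *Let $1\le q\le k$ be integers and let $L,\varepsilon>0$. There are a finite set of sites on a line and $k$ trajectories of speed at most 1 that are $L$-feasible on $[0,qL]$, although*

$$
L_{\mathrm{cyc}}\ \ge\ \Big(\frac{2(k-q+1)}{k}-\varepsilon\Big)L .
$$

*Proof.* Let $m=k-q+1$, and let the sites divide $[0,mL]$ into $N$ equal gaps. Define

$$
f_j(t)=\min\{mL,\ \max\{0,\ t+(m-j)L\}\}.
$$

A site $x$ is visited at each nonnegative term of the progression $x+(j-m)L$, $j\in[k]$. This progression has difference $L$. Its first term is at most $L$ and its last term is at least $(q-1)L$. It therefore meets every closed subinterval of $[0,qL]$ of length $L$.

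In a cyclic solution, the convex hulls of the groups leave at most $k-1$ gaps uncovered. So the tours have total length at least $2mL(1-(k-1)/N)$, and the value is at least a $1/k$ fraction of this. Now take $N$ large. ∎

Thus an argument that uses only feasibility during a time $3L$ cannot give a factor below $2(1-2/k)$. A proof of the conjecture has to use an interval whose length grows linearly with $k$.

## 3 Splicing an Arbitrary Schedule into a Cyclic Solution

This section proves Conjecture 2.

**Theorem 4.** *For every $k\ge1$ and every finite set of sites in a metric space, $L^*=L_{\mathrm{cyc}}$. In particular, some cyclic solution is an optimal patrol schedule.*

The basic operation is a jump back in time. Suppose that $r_i$ reaches a site at time $\beta$, and that $r_j$ made the previous visit there at time $\alpha\ge\beta-L$. We can follow $f_i$ until time $\beta$ and then follow $f_j$ from time $\alpha$ on. The resulting route is continuous, while the clock has been set back by at most $L$. If a route returns to its starting position and starting time after $m$ such jumps, then its length is at most $mL$, and $m$ robots can patrol it. So we look for closed routes that contain all sites and use $k$ jumps in total.

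Given trajectories $f_1,\dots,f_k$ on $[0,H]$ and a number $L>0$, a *splice* consists of a permutation $\pi$ of $[k]$ and intervals $[\alpha_i,\beta_i]\subseteq[0,H]$, with $\alpha_i\le\beta_i$, such that

$$
f_i(\beta_i)=f_{\pi(i)}(\alpha_{\pi(i)})
\qquad\text{and}\qquad
\beta_i-\alpha_{\pi(i)}\le L
\qquad\text{for all } i\in[k]. \tag{1}
$$

The splice *covers* a site $s$ if $s\in f_i([\alpha_i,\beta_i])$ for some $i$.

**Theorem 5.** *Let $X$ be a metric space, let $P\subseteq X$ be finite or infinite, let $L>0$, and put $H=(k+1)L$. If $f_1,\dots,f_k\colon[0,H]\to X$ are continuous and $L$-feasible on $[0,H]$, then some splice covers all of $P$.*

In Section 3.1 we cut each trajectory at an arbitrary time and show that every robot then has a successor. In Section 3.2 we choose the cut times so that the successors can be taken to be distinct. Section 3.3 completes the proofs of both theorems. Until then we assume the hypotheses of Theorem 5, with $P$ finite.

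### 3.1 Cuts, owners, and links

**Cuts.** A *cut* is a point $a=(a_1,\dots,a_k)$ of the cube $Q=[L,kL]^k$. We think of $a_j$ as the time at which $f_j$ is cut. A visit $(j,t)$ is *late* for $a$ if $t\ge a_j$. A site is *pinned* by $a$ if it equals $f_j(a_j)$ for some $j$, and it is *free* otherwise. The interval that we eventually keep for $r_j$ will contain $a_j$, so pinned sites will be covered automatically.

**Owners.** Let $s$ be a free site. It is visited during $[kL,H]$, and any such visit is late. The times of the late visits to $s$ thus form a nonempty compact set. Let $\tau_a(s)$ be the smallest of these times. The *owner* of $s$ is the smallest index $i$ such that $(i,\tau_a(s))$ is a late visit to $s$. Let $P_i(a)$ be the set of free sites with owner $i$.

A site can change its owner only by passing through a cut that pins it.

**Lemma 6.** *If $s\in P_i(a)$, then $s\in P_i(a')$ for all cuts $a'$ sufficiently close to $a$.*

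*Proof.* We have $f_j(a_j)\ne s$ for all $j$. By continuity there is $\delta>0$ such that, for each $j$, robot $r_j$ does not visit $s$ during $[a_j-\delta,a_j+\delta]$. If $|a'_j-a_j|\le\delta$ for all $j$, then $s$ is free for $a'$, and it has the same late visits for $a'$ as for $a$. Hence it has the same owner. ∎

**Links.** We say that $i$ *links to* $j$ at the cut $a$ if there are times $\beta\in[a_i,H]$ and $\alpha\in[0,a_j]$ such that

$$
f_i(\beta)=f_j(\alpha),\qquad \beta-\alpha\le L,\qquad P_i(a)\subseteq f_i([a_i,\beta]). \tag{2}
$$

In words, we can start at the cut of $r_i$, visit all the sites that it owns, and jump to a point of $f_j$ that is not past the cut of $r_j$. The case $j=i$ is allowed. Let $A_{ij}\subseteq Q$ be the set of cuts at which $i$ links to $j$.

**Lemma 7.** *For every cut $a$ and every $i\in[k]$ there is $j\in[k]$ such that $a\in A_{ij}$ and $a_i-a_j<L$.*

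*Proof.* If $P_i(a)$ is empty, take $j=i$ and $\alpha=\beta=a_i$.

Otherwise choose $s\in P_i(a)$ with $\tau_a(s)$ largest, and put $\beta=\tau_a(s)$. Then $f_i(\beta)=s$ and $P_i(a)\subseteq f_i([a_i,\beta])$. Since $s$ is free, $\beta>a_i\ge L$.

We claim that $s$ is visited during $[\beta-L,\beta)$. Suppose not. The visit times of $s$ form a closed set and $\beta-L>0$, so $s$ is not visited during $[\beta-L-\delta,\beta)$ for some $0<\delta\le\beta-L$. This interval contains a closed interval of length $L$, contradicting feasibility.

So let $(j,\alpha)$ be a visit to $s$ with $\beta-L\le\alpha<\beta$. It precedes the first late visit to $s$, so it is not late; that is, $\alpha<a_j$. Thus $\alpha$ and $\beta$ satisfy (2), and $a_i-a_j<\beta-\alpha\le L$. ∎

**Lemma 8.** *Each set $A_{ij}$ is closed.*

*Proof.* Let $a^1,a^2,\ldots\in A_{ij}$ converge to $a$, and let $\alpha^m,\beta^m$ be times that satisfy (2) for $a^m$. After passing to a subsequence, $\alpha^m\to\alpha$ and $\beta^m\to\beta$. Then $\alpha\in[0,a_j]$, $\beta\in[a_i,H]$ and $\beta-\alpha\le L$. By continuity, $f_i(\beta)=f_j(\alpha)$.

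Let $s\in P_i(a)$. By Lemma 6, $s\in P_i(a^m)$ for all large $m$, so $s=f_i(t^m)$ for some $t^m\in[a_i^m,\beta^m]$. Any accumulation point $t$ of the times $t^m$ lies in $[a_i,\beta]$ and satisfies $f_i(t)=s$. Hence (2) holds for $a$. ∎

### 3.2 Finding a balanced cut

We need a cut at which the links contain a permutation. The idea is to move $a_j$ earlier when too many robots link to $j$, and later when too few do. The next lemma is a variant of Gale's lemma [9], with a boundary condition suited to our setting. Its proof uses two classical facts.

- *Brouwer's theorem:* every continuous map from a nonempty compact convex subset of $\mathbb R^k$ to itself has a fixed point.
- *Birkhoff's theorem* [4]: a nonnegative square matrix whose rows and columns all sum to 1 is a convex combination of permutation matrices.

**Lemma 9.** *Let $A_{ij}$, for $i,j\in[k]$, be closed subsets of $Q=[L,kL]^k$. Suppose that for every $a\in Q$ and every $i$ there is $j$ with $a\in A_{ij}$ and $a_i-a_j<L$. Then there are a point $a\in Q$ and a permutation $\pi$ such that $a\in A_{i,\pi(i)}$ for all $i$.*

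*Proof.* Fix $\eta>0$. For $a\in Q$ define

$$
w_{ij}(a)=\max\{0,\ \eta-\operatorname{dist}(a,A_{ij})\}\cdot\max\{0,\ L+a_j-a_i\},
$$

with $w_{ij}=0$ if $A_{ij}$ is empty. These functions are continuous, and by hypothesis $\sum_j w_{ij}(a)>0$ for all $i$ and $a$. Therefore

$$
x_{ij}(a)=\frac{w_{ij}(a)}{\sum_{j'}w_{ij'}(a)}
\qquad\text{and}\qquad
c_j(a)=\sum_i x_{ij}(a)
$$

are continuous as well. Each row of the matrix $(x_{ij}(a))$ sums to 1, so $\sum_j c_j(a)=k$.

Define the continuous map $F\colon Q\to Q$ by

$$
F_j(a)=\min\big\{kL,\ \max\{L,\ a_j+1-c_j(a)\}\big\}.
$$

Let $a$ be a fixed point of $F$, and abbreviate $c_j=c_j(a)$ and $x_{ij}=x_{ij}(a)$. From $F_j(a)=a_j$ we get

$$
c_j<1\ \Longrightarrow\ a_j=kL,
\qquad\qquad
c_j>1\ \Longrightarrow\ a_j=L. \tag{3}
$$

We claim that $c_j=1$ for all $j$. Otherwise there are indices $u,v$ with $c_u<1<c_v$. Then $k\ge2$, and (3) gives $a_u=kL$ and $a_v=L$. Sort the coordinates of $a$. The $k-1$ differences between consecutive coordinates sum to $(k-1)L$, so one of them is at least $L$. Let $S$ be the set of indices whose coordinates lie above this gap.

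Every $j\in S$ has $a_j>L$, so $c_j\le1$ by (3). Moreover $u\in S$ and $c_u<1$. Hence $\sum_{j\in S}c_j<|S|$. On the other hand, if $i\in S$ and $j\notin S$, then $a_i-a_j\ge L$ and so $x_{ij}=0$. Consequently

$$
\sum_{j\in S}c_j\ \ge\ \sum_{i\in S}\sum_{j\in S}x_{ij}\ =\ |S|.
$$

This contradiction proves the claim.

By Birkhoff's theorem there is now a permutation $\pi$ with $x_{i,\pi(i)}>0$ for all $i$. In particular, $\operatorname{dist}(a,A_{i,\pi(i)})<\eta$ for all $i$.

Apply this for $\eta=1,\frac12,\frac13,\dots$. Along some subsequence the permutation is constant and the fixed points converge. The sets $A_{i,\pi(i)}$ are closed, so the limit belongs to all of them. ∎

### 3.3 Obtaining the tours

*Proof of Theorem 5.* Suppose first that $P$ is finite. By Lemmas 7, 8 and 9, there are a cut $a$ and a permutation $\pi$ such that every $i$ links to $\pi(i)$ at $a$. Denote the two times that witness this link by $\beta_i$ and $\alpha_{\pi(i)}$. Since $\pi$ is a permutation, each $\alpha_j$ is defined exactly once, and

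$$
0\le\alpha_j\le a_j\le\beta_j\le H\qquad\text{for all } j.
$$

The first two conditions of (2) give (1), so we have a splice. A pinned site $f_j(a_j)$ is covered because $a_j\in[\alpha_j,\beta_j]$. A free site lies in some $P_i(a)$, so it is covered by the third condition of (2).

Now let $P$ be infinite. The splices form a closed, hence compact, subset of $S_k\times[0,H]^{2k}$, where $S_k$ is the finite set of permutations. For each site $s$, the splices that cover $s$ form a closed subset, by continuity of the $f_i$ and compactness of $[0,H]$. By the finite case, any finitely many of these subsets have a common element. Therefore all of them do. ∎

*Proof of Theorem 4.* Let $L>L^*$, and take a schedule of latency at most $L$. By Observation 1 and Theorem 5, it has a splice that covers $P$.

Let $Z$ be a cycle of the permutation $\pi$, possibly a fixed point. Concatenate the pieces $f_i|_{[\alpha_i,\beta_i]}$, for $i\in Z$, in the order given by $\pi$. By (1), the result is a closed curve $\Gamma_Z$. The robots have speed at most 1, and $\pi$ permutes $Z$, so

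$$
\|\Gamma_Z\|\ \le\ \sum_{i\in Z}(\beta_i-\alpha_i)\ =\ \sum_{i\in Z}(\beta_i-\alpha_{\pi(i)})\ \le\ |Z|\,L. \tag{4}
$$

Assign each site to one curve that passes through it, and let $P_Z$ be the set of sites assigned to $\Gamma_Z$. By (4) and the triangle inequality, every nonempty $P_Z$ satisfies $\mathrm{tsp}(P_Z)\le|Z|L$. Give this group $|Z|$ robots. Since $\sum_Z|Z|=k$, we obtain a cyclic solution of value at most $L$.

Thus $L_{\mathrm{cyc}}\le L$ for every $L>L^*$, and so $L_{\mathrm{cyc}}=L^*$. ∎

### 3.4 Extensions and tightness

The curves $\Gamma_Z$ consist only of motions that the robots actually performed. For this reason the distances need not be symmetric.

**Corollary 10.** *Let the sites be vertices of a finite, strongly connected directed graph with positive arc lengths, and let the robots traverse arcs only forwards. Then $L^*=L_{\mathrm{cyc}}$, where tours are closed directed walks.*

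*Proof.* Let $X$ be the graph with its arcs realized as intervals, and repeat the proof of Theorem 4. Every piece of $\Gamma_Z$ respects the directions of the arcs. So if $\Gamma_Z$ contains a site, it traces a closed directed walk, possibly of length 0. The bound (4) is unchanged. ∎

We can also patrol infinitely many sites, such as all points on the edges of a network.

**Corollary 11.** *Let $P$ be any nonempty subset of a metric space, and suppose that $k$ robots can patrol $P$ with latency at most $L$, where $L>0$. Then $P$ is covered by closed curves $\Gamma_1,\dots,\Gamma_\ell$ with $\|\Gamma_h\|\le k_hL$, for positive integers $k_h$ with sum $k$. If $P$ is connected, it is covered by one closed curve of length at most $kL$.*

*Proof.* The first statement follows from Observation 1, Theorem 5 and (4). For the second, repeatedly merge two curves that share a point. In the end the curves are pairwise disjoint compact sets, so a connected $P$ lies in one of them. ∎

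Finally, the duration in Theorem 5 cannot be shortened.

**Proposition 12.** *For every $k\ge1$, Theorem 5 becomes false if $H=(k+1)L$ is replaced by any $H<(k+1)L$.*

*Proof.* Choose $0<\delta<L$ with $H\le(k+1)L-\delta$. Let $X=[0,\delta]$, let $P$ consist of $k+1$ points of $(0,\delta)$, and put

$$
f_j(t)=\min\{\delta,\ \max\{0,\ t-jL+\delta\}\}.
$$

Robot $r_j$ passes the site $x$ at time $jL-\delta+x$. These times form a progression with difference $L$, whose first term is less than $L$ and whose last term exceeds $H-L$. So the trajectories are $L$-feasible on $[0,H]$.

All trajectories are nondecreasing, so every closed curve obtained from a splice is a single point. Hence a splice covers at most $k$ sites. ∎

## 4 Computing Optimal and Near-Optimal Schedules

We return to a finite set of sites with symmetric distances. By Theorem 4 it suffices to search among cyclic solutions, so the nonconstructive step in its proof does not affect the algorithms. We assume $k<n$, since otherwise each site gets its own robot. Then some group has two sites, so $L^*>0$.

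**Lemma 13.** *Suppose that $P$ is partitioned into $m$ clusters, and that a tour of length $t(U)$ is given for each nonempty union $U$ of clusters. A best cyclic solution that uses only these groups and tours can be found with $O(3^mk^2)$ operations.*

*Proof.* Let $V(U,j)$ be the best value for the sites in $U$ with at most $j$ robots. Then $V(\emptyset,j)=0$, and $V(U,0)=\infty$ for $U\neq\emptyset$. In all other cases

$$
V(U,j)=\min_{U',\,j'}\ \max\Big\{\frac{t(U')}{j'},\ V(U\setminus U',\,j-j')\Big\},
$$

where $U'\subseteq U$ is a nonempty union of clusters and $1\le j'\le j$. There are at most $3^m$ pairs $(U,U')$ and $k^2$ pairs $(j,j')$. ∎

**Theorem 14.** *An optimal patrol schedule can be computed with $O(3^nk^2)$ arithmetic operations and comparisons on the distances. For rational $L$, the question whether some schedule has latency at most $L$ is NP-complete when the distances are rational. It is decidable when the sites are points with rational coordinates in $\mathbb R^D$.*

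*Proof.* The algorithm of Held and Karp [10] finds shortest tours of all subsets of $P$ with $O(2^nn^2)$ operations. Apply Lemma 13 with singleton clusters. By Theorem 4 the resulting schedule is optimal.

For rational distances, a cyclic solution is a certificate that can be checked in polynomial time, and the case $k=1$ is TSP. In the Euclidean case, all numbers that occur are real algebraic numbers, which can be compared exactly. ∎

For approximation we follow the approach of [1, Section 4]: merge groups that are close to each other, and then cut a minimum spanning tree at its long edges. The next two lemmas are versions of the corresponding lemmas there. Fix $0<\varepsilon\le1$ and put $\theta=\varepsilon L^*/2$.

**Lemma 15.** *There is a cyclic solution of value at most $(1+\varepsilon)L^*$ in which any two sites from different groups are at distance more than $\theta$.*

*Proof.* Start with an optimal cyclic solution. While two groups contain sites at distance at most $\theta$, merge the groups and pool their robots. We maintain the invariant

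$$
\mathrm{tsp}(P_h)\le k_hL^*+2\theta(k_h-1).
$$

It holds initially by Theorem 4. A merge preserves it, because the two tours can be joined by traversing an edge of length at most $\theta$ twice. The final value is therefore at most $L^*+2\theta=(1+\varepsilon)L^*$. ∎

**Lemma 16.** *A minimum spanning tree of $P$ has at most $k+2k/\varepsilon-1$ edges longer than $\theta$.*

*Proof.* Let $G_\theta$ be the graph on $P$ that joins all pairs at distance at most $\theta$. By Kruskal's algorithm, the number of tree edges longer than $\theta$ is one less than the number of components of $G_\theta$.

A tour $C_h$ of an optimal cyclic solution has length at most $k_hL^*$, so at most $2k_h/\varepsilon$ of its edges are longer than $\theta$. Hence $P_h$ meets at most $1+2k_h/\varepsilon$ components of $G_\theta$. Summing over the groups gives at most $k+2k/\varepsilon$ components. ∎

**Theorem 17.** *Suppose that TSP on subsets of $P$ has a $\gamma$-approximation algorithm with running time at most $T(n)$. For every $0<\varepsilon\le1$, a schedule of latency at most $(1+\varepsilon)\gamma L^*$ can be computed in time $O(n^2)+2^{O(k/\varepsilon)}\,T(n)$.*

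*Proof.* Let $m=\min\{n,\lfloor k+2k/\varepsilon\rfloor\}$. Compute a minimum spanning tree, delete its $m-1$ longest edges, and use the $m$ components as clusters. Run the TSP algorithm on each nonempty union of clusters, and apply Lemma 13. This takes the stated time and does not require knowing $L^*$.

By Lemma 16, every remaining tree edge has length at most $\theta$. So each group of the solution in Lemma 15 is a union of clusters. Replacing its tours by the computed ones increases its value by a factor of at most $\gamma$. The solution found by Lemma 13 is at least as good. ∎

**Remark.** The enumeration in the arXiv version of [1] considers only groups that induce subtrees of the spanning tree. We use all unions of clusters because this restriction can lose a constant factor. For example, let $k=2$, and take a set $W$ of ten sites at mutual distance $0.1$. Add two sites $p,q$ at distance $0.4$ from every site of $W$, with $d(p,q)=0.5$. The groups $W$ and $\{p,q\}$ give value 1. But no minimum spanning tree contains the edge $pq$, and every cyclic solution whose groups induce subtrees has value at least $1.1$.

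Metric TSP has a polynomial-time $(3/2-\delta)$-approximation algorithm for an absolute constant $\delta>0$ [11], improving on the ratio $3/2$ of Christofides [7]. Euclidean TSP in any fixed dimension has a PTAS [3]; see also [14] for the plane. Theorem 17 thus gives the following.

**Corollary 18.** *For $k=O(\log n)$, and in particular for fixed $k$, the min-max latency patrolling problem has a polynomial-time approximation algorithm with ratio less than $3/2$ in arbitrary metric spaces. It has a PTAS in $\mathbb R^D$ for every fixed $D$.*

## 5 Conclusion and Future Work

We have shown that identical robots patrolling unweighted sites gain nothing by departing from a cyclic solution. The optimization over infinite schedules therefore reduces exactly to a finite problem about tours.

Several questions remain. Our approximation algorithm is exponential in $k$, and we do not know whether the Euclidean problem has a PTAS when $k$ is unrestricted. We also do not know how to find a splice of a given schedule in polynomial time. Finally, our proof charges the same amount $L$ for every jump. For weighted sites the charge would depend on the site at which the jump occurs, so that setting needs a different description of good schedules.
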